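# A one-lemma bijective proof of Stanley's hook-content formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained bijective proof of Stanley's hook-content formula, including the $q$-weight. Like Krattenthaler's bijection, ours sends content tabloids to pairs consisting of a semistandard tableau and a hook tabloid, and it avoids the involution principle. It also avoids jeu de taquin. It repeats one operation: exchange a marker with the leftmost large number in a word. The inverse exchanges the marker with the rightmost large number.

## 1. Statement and background

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_r>0)$ be a partition with column lengths $\lambda'_j$, and let $b\ge r$ be an integer. The cell $\rho=(i,j)$ in row $i$ and column $j$ has *arm*, *leg*, *hook length* and *content*
$$a_\rho=\lambda_i-j,\qquad l_\rho=\lambda'_j-i,\qquad h_\rho=a_\rho+l_\rho+1,\qquad c_\rho=j-i .$$
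We use three sets of fillings of $\lambda$ by integers.

- $\mathcal T(\lambda,b)$ is the set of (semistandard) *tableaux*: the entries lie in $\{1,\dots,b\}$, increase weakly along rows, and increase strictly down columns.
- $\mathcal H(\lambda)$ is the set of *hook tabloids*: fillings $H$ with $-a_\rho\le H_\rho\le l_\rho$ for every cell $\rho$.
- $\mathcal C(\lambda,b)$ is the set of *content tabloids*: fillings $C$ with $1-c_\rho\le C_\rho\le b$ for every cell $\rho$.

We write $n(\cdot)$ for the sum of the entries of a filling or a vector.

**Theorem 1** (Stanley [S1, Theorem 15.3]).
$$\sum_{T\in\mathcal T(\lambda,b)}q^{n(T)}=q^{\sum_i i\lambda_i}\prod_{\rho\in\lambda}\frac{1-q^{b+c_\rho}}{1-q^{h_\rho}} .$$

We prove it in the following stronger form, which is the one established by Krattenthaler [K2].

**Theorem 2.** *There is an explicit bijection, constructed without the involution principle,*
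$$\mathcal C(\lambda,b)\longrightarrow\mathcal T(\lambda,b)\times\mathcal H(\lambda),\qquad C\longmapsto(T,H),$$
*such that $n(C)=n(T)+n(H)$.*

### Previous proofs

The standard algebraic proof of Theorem 1 [S2, Theorem 7.21.2] has three steps. It identifies the tableau generating function with a quotient of determinants, evaluates these as Vandermonde products, and converts the result to hook form by a separate lemma on hook lengths. For $q=1$, Cohn, Larsen and Propp [CLP, Proposition 2.1] give a concise proof of the Vandermonde form. Also for $q=1$, Hawkes [H] gives an elementary induction based on an antisymmetric polynomial identity and the same lemma on hook lengths. These arguments do not yield Theorem 2.

Remmel and Whitney [RW] gave a bijective proof using the Garsia–Milne involution principle. Krattenthaler [K1] gave the first one that avoids this principle, using the Hillman–Grassl algorithm and a modified jeu de taquin, for a different arrangement of the formula.

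The simplest previous proof of Theorem 2 that I know is Krattenthaler's second one [K2], which builds on the algorithm of Novelli, Pak and Stoyanovskii [NPS]. It sorts $C$ by modified jeu de taquin. To undo a step, it computes the backward paths of several candidate cells and selects the first in a specially defined order. Three lemmas, which rest on an analysis of the relative positions of such paths, show that this procedure is well defined and inverts the sorting.

### What is new

The theorems are known. The bijection and proof below are, to my knowledge, new. We place a chain of sets $X_1,\dots,X_b$ between "one row of contents" and "one row of hooks". Each set is defined by one interval condition per column, and a single lemma matches each set with the next.

Compared with [K2], there are no sliding paths, candidate cells or orders on paths, and the inverse of a step is the same exchange made from the other side. Compared with the algebraic proofs, there are no determinants or polynomial identities to establish. The lemma on hook lengths is also unnecessary, because the hooks appear directly. Section 2 is the whole proof and relies on no outside result.

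The tabloids are taken from [K2], and the free cells used below are those of Bender and Knuth [BK]. The chain of sets is related to the commutation relations of Borodin and Gorin [BG], as explained in Section 4.

## 2. The proof

### Labelled tableaux

Let $\lambda$ be nonempty and put $m=\lambda_1$. For $1\le t\le b$, let $X_t$ be the set of pairs $(T,w)$ such that $T\in\mathcal T(\lambda,b)$, $w\in\mathbb Z^m$, and for every column $j$ of $T$,
$$
j-m\;\le\; w_j\;<\;\#\{\text{entries}\le t\text{ in column }j\}+
\begin{cases}b-t&\text{if column $j$ contains }t,\\ 0&\text{otherwise.}\end{cases}
\tag{1}
$$
We call $w_j$ the *label* of column $j$, and $n(T)+n(w)$ the *weight* of the pair. The two ends of the chain are as follows.

**(A)** For $t=b$, condition (1) reads $j-m\le w_j<\lambda'_j$, that is, $-a_{(1,j)}\le w_j\le l_{(1,j)}$. So an element of $X_b$ is an arbitrary tableau together with the first row of an arbitrary hook tabloid.

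**(B)** For $t=1$, column $m$ must contain a $1$, since otherwise (1) would require $0\le w_m<0$. So an element of $X_1$ is a tableau whose first row consists of $1$'s, together with arbitrary labels satisfying $j-m\le w_j<b$.

**Lemma.** *For $1\le t<b$ there is an explicit weight-preserving bijection $X_t\to X_{t+1}$.*

*Proof.* Call a cell of $T$ *free* if it contains one of $t,t+1$ and its column does not contain the other. A column with no free cell contains both values or neither. In each case its condition (1) is the same for $t$ as for $t+1$. We leave such columns and their labels unchanged.

A non-free $t$ has $t+1$ directly below it, and hence so does every $t$ to its left in the same row. Likewise a non-free $t+1$ has $t$ directly above it, and so does every $t+1$ to its right. Thus the free cells of a row form one contiguous *block*, with entries $\le t$ to its left and entries $\ge t+1$ to its right. Refilling the blocks with arbitrary weakly increasing words in $t,t+1$ therefore gives a tableau with the same free cells. Different blocks occupy disjoint sets of columns, so we may treat each block separately.

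Consider a block in row $i$, occupying columns $u,\dots,v$. For these columns the upper bounds in (1) are:

| entry in cell $(i,j)$ | bound in $X_t$ | bound in $X_{t+1}$ |
|:-:|:-:|:-:|
| $t$ | $w_j<i+b-t$ | $w_j<i$ |
| $t+1$ | $w_j+1<i$ | $w_j+1<i+b-t$ |

Suppose the block has entry $t$ in columns $u,\dots,k-1$ and entry $t+1$ in columns $k,\dots,v$, where $u\le k\le v+1$. Encode its entries and labels by the word
$$w_u,\ \dots,\ w_{k-1},\ \ast,\ w_k+1,\ \dots,\ w_v+1, \tag{2}$$
whose positions we number $u,\dots,v+1$. Every word consisting of $v-u+1$ integers and one marker $\ast$ encodes exactly one choice of $k$ and $w_u,\dots,w_v$.

Call a number *large* if it is at least $i$. In terms of the word, condition (1) says exactly this:

1. the number in position $p$ is at least $p-m$ and less than $i+b-t$;
2. all large numbers lie to the **left** of $\ast$ (for $X_t$), or all lie to the **right** of $\ast$ (for $X_{t+1}$).

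The bijection is:

> **Exchange $\ast$ with the leftmost large number. If there is no large number, do nothing.**

This turns the first form of condition 2 into the second. Its inverse exchanges $\ast$ with the rightmost large number, if there is one. Both maps preserve condition 1, because the only number that moves is large, and $i\ge1\ge p-m$ for every position $p\le m+1$. Finally, the entries and labels of the block add up to $t(v-u+1)$ plus the sum of the numbers in (2), and the exchange does not change this sum. $\square$

### Proof of Theorem 2

We use induction on the number of rows, the empty shape being trivial. Let $\mu=(\lambda_2,\dots,\lambda_r)$, and let $|\mu|$ be its number of cells. Deleting the first row of $\lambda$ preserves the arm and leg of each remaining cell and raises its content by $1$. Given $C\in\mathcal C(\lambda,b)$, perform the following four steps, each of which is a bijection.

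1. Delete the first row of $C$ and subtract $1$ from the remaining entries, obtaining $C'\in\mathcal C(\mu,b-1)$. Record the deleted row, reversed, as $w_j=C_{(1,m+1-j)}-1$. The range of $w_j$ is exactly $j-m\le w_j<b$.
2. By induction, convert $C'$ into $(T',H')\in\mathcal T(\mu,b-1)\times\mathcal H(\mu)$.
3. Add $1$ to every entry of $T'$ and put a row of $m$ ones on top, obtaining a tableau $S$. By (B), the pairs $(S,w)$ that arise are exactly the elements of $X_1$.
4. Apply the Lemma along $X_1\to X_2\to\dots\to X_b$, carrying $(S,w)$ to $(T,\widetilde w)$. Let $H$ be $H'$ with the row $\widetilde w$ on top. By (A), the pairs $(T,H)$ that arise are exactly the elements of $\mathcal T(\lambda,b)\times\mathcal H(\lambda)$.

The weights agree:
$$
\begin{aligned}
n(C)&=n(w)+m+|\mu|+n(T')+n(H')\\
&=n(S)+n(w)+n(H')\\
&=n(T)+n(\widetilde w)+n(H')=n(T)+n(H).\qquad\square
\end{aligned}
$$

### Proof of Theorem 1

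The entries of a tabloid range independently over intervals, so Theorem 2 gives
$$\Big(\sum_{T\in\mathcal T(\lambda,b)}q^{n(T)}\Big)\prod_{\rho\in\lambda}q^{-a_\rho}\,\frac{1-q^{h_\rho}}{1-q}=\prod_{\rho\in\lambda}q^{1-c_\rho}\,\frac{1-q^{b+c_\rho}}{1-q}.$$
For $\rho=(i,j)$ we have $1-c_\rho+a_\rho=i+(\lambda_i+1-2j)$. The sum of this quantity over row $i$ is $i\lambda_i$, and the formula follows. $\square$

## 3. An example

Take $\lambda=(4,2)$, $b=4$ and
$$C=\begin{matrix}1&4&0&3\\3&1\end{matrix}\,,\qquad n(C)=12 .$$
Then $C'=(2,0)$ and $w=(2,-1,3,0)$.

The recursive step on $C'$ starts from the one-row tableau $1\,1$ with labels $(-1,1)$. Its first exchange is $(-1,1,\ast)\mapsto(-1,\ast,1)$, and its second does nothing. It returns $T'=1\,2$ and $H'=(-1,0)$.

The chain $X_1\to\dots\to X_4$ then runs as follows. Rows of a tableau are separated by a slash, and every line has weight $13$.

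| $t$ | tableau | labels | exchange in row 1 | exchange in row 2 |
|:-:|:-:|:-:|:-:|:-:|
| 1 | $1111/23$ | $(2,-1,3,0)$ | $(-1,3,0,\ast)\mapsto(-1,\ast,0,3)$ | no free cells |
| 2 | $1122/23$ | $(2,-1,-1,2)$ | $(-1,2,\ast)\mapsto(-1,\ast,2)$ | $(2,\ast,0)\mapsto(\ast,2,0)$ |
| 3 | $1123/33$ | $(1,-1,-1,1)$ | $(1,\ast)\mapsto(\ast,1)$ | $(1,-1,\ast)$ is unchanged |
| 4 | $1124/33$ | $(1,-1,-1,0)$ | | |

The output is
$$T=\begin{matrix}1&1&2&4\\3&3\end{matrix}\,,\qquad H=\begin{matrix}1&-1&-1&0\\-1&0\end{matrix}\,,\qquad n(T)+n(H)=14-2=12 .$$

## 4. Remarks

Nothing in this section is needed for the proof.

**Random generation.** The two applications in [K2] carry over. Choose the entries of $C$ independently and uniformly, apply the bijection, and discard $H$. Each tableau arises from exactly $\prod_\rho h_\rho$ content tabloids, so $T$ is exactly uniform on $\mathcal T(\lambda,b)$.

For plane partitions, take the rectangular shape with $\alpha$ rows and $\gamma$ columns, and take $b=\alpha+\beta$. Replacing each entry $e$ in row $i$ by $\beta+i-e$ gives a uniform plane partition in an $\alpha\times\beta\times\gamma$ box.

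If we keep, for each column, the number of its entries that are at most $t$, then one application of the Lemma costs $O(m)$ arithmetic operations. The whole bijection and its inverse therefore each cost $O(b|\lambda|)$ operations. The number of moves in Krattenthaler's algorithm is bounded independently of $b$, so his algorithm is faster when $b$ is very large compared with the shape.

**Where condition (1) comes from.** On polynomials in $z$, let $E$ be multiplication by $1+z$, and let $A_s=(1+z)z\frac{d}{dz}+sz$. Then
$$Ez^x=z^x+z^{x+1},\qquad A_sz^x=x\,z^x+(x+s)\,z^{x+1},$$
and the product rule gives $EA_{s+1}=A_sE$.

View column $j$ of a tableau as a particle that starts at $m-j$ and advances by one at time $t$ if the column contains $t$. Suppose it is at $x$ just before time $t$. Then (1) allows it $x$ labels if it stays and $x+b-t+1$ labels if it advances. These are the coefficients of $A_{b-t+1}$. The Lemma is thus a weight-preserving bijective version of $EA_{s+1}=A_sE$ for non-colliding particles.

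Commutation relations between two-diagonal matrices of this kind underlie the randomized shuffling algorithm of Borodin and Gorin [BG] for boxed plane partitions. There they are passed to many particles by the Cauchy–Binet formula, and known product formulas serve as input. Here the exchange in (2) replaces Cauchy–Binet, and the product formula is the output.
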